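# Coherence for sylleptic monoidal bicategories and their functors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gurski and Osorno proved that all diagrams of constraint 2-cells commute in a free symmetric monoidal bicategory. They left open the sylleptic case, where some diagrams do not commute. We show that two parallel constraint 2-cells in a free sylleptic monoidal bicategory are equal exactly when they have the same *syllepsis matrix*, an integer matrix obtained by counting. We classify all linear axioms that can be added to the sylleptic ones and prove coherence for each resulting theory. The Gurski–Osorno theorem is one case. We then extend coherence to weak monoidal functors and to free structures on arbitrary bicategories.

## 1. Introduction

### 1.1 Previous results

The free braided and symmetric monoidal bicategories on one object are understood.

**Theorem** (Gurski [G1, §4]; restated as [GO, Theorem 1.5]). *In the free braided monoidal bicategory on one object, there is exactly one 2-cell between parallel 1-cells with the same underlying braid, and none otherwise.*

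**Theorem** (Gurski–Osorno [GO, Theorem 1.8]). *The same holds in the free symmetric monoidal bicategory on one object, with permutations in place of braids.*

An extension of the second theorem to generating bicategories that are free on a graph is stated without proof in [GO, Theorem 1.10]. Schommer-Pries [SP] proved further strictification results for symmetric monoidal bicategories, their presentations, and functors out of freely generated ones.

The sylleptic case lies between these two. Gurski [G1, §1] suggested that it corresponds to configurations in $\mathbb R^3$, but his method would need a classification of surface braids in $\mathbb R^5$. Gurski and Osorno describe a sylleptic coherence theorem as "quite interesting but also likely very difficult". Verdon [V] omits the sylleptic case from his work on pseudomonoids for lack of such a theorem.

The strongest result I know on this case is due to Stenzel [St, Theorem 1.1]. Up to equivalence, sylleptic monoidal bicategories and their morphisms correspond bijectively to $E_3$-algebras in bicategories and their morphisms. This leads one to expect Corollary D below. It is a statement about equivalence classes of structures, however, and does not itself give a test for equality of constraint 2-cells.

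### 1.2 New results

Write $R_{x,y}:x\otimes y\to y\otimes x$ for the braiding and $v_{x,y}:R_{y,x}R_{x,y}\Rightarrow1$ for the syllepsis. We use $*$ for horizontal and $\cdot$ for vertical composition. Suppressing associators and unitors, put
$$\tau_{x,y}=(R_{x,y}*v_{x,y})\cdot(v_{y,x}*R_{x,y})^{-1}:R_{x,y}\Rightarrow R_{x,y}.$$
For $m\ge0$, call a sylleptic monoidal bicategory **$m$-symmetric** if $\tau_{x,y}^m=1$ for all $x,y$. Thus $0$-symmetric means sylleptic, and $1$-symmetric means symmetric.

Let $\alpha$ be a formal composite of constraint 2-cells whose source object has $n$ letters. Following the letters through the 1-cells gives $n$ *strands*, numbered by their starting positions. The **syllepsis matrix** of $\alpha$ is defined by
$$c(\alpha)_{ij}=\text{the signed number of occurrences of }v^{\pm1}_{y,z}\text{ in }\alpha\text{ with strand }i\text{ in }y\text{ and strand }j\text{ in }z.$$

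**Theorem A.** *Let $m\ge0$, and let $f,g$ be parallel 1-cells on $n$ strands in the free $m$-symmetric monoidal bicategory on a set.*

1. *There is a 2-cell $f\Rightarrow g$ if and only if $f$ and $g$ have the same permutation.*
2. *Two 2-cells $\alpha,\beta:f\Rightarrow g$ are equal if and only if $c(\alpha)\equiv c(\beta)\pmod m$.*
3. $\operatorname{Aut}(f)\cong(\mathbb Z/m)^{n(n-1)/2}$.

The case $m=1$ is the Gurski–Osorno theorem. The case $m=0$, where congruence means equality, is sylleptic coherence.

Let $G$ be a set or a bicategory. In §2 we define three $m$-symmetric monoidal bicategories:

- $\mathcal F_m(G)$, the free one on $G$;
- $\mathcal D_m(G)$, the target of the universal weak sylleptic monoidal functor out of $\mathcal F_m(G)$;
- $W_m(G)$, an explicit model built from braids and matrices, with strands labelled by cells of $G$.

**Theorem B.** *For every $m\ge0$ and every set or bicategory $G$, the canonical strict functors*
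$$\Phi:\mathcal F_m(G)\to W_m(G),\qquad \Psi:\mathcal D_m(G)\to W_m(G)$$
*are biequivalences. The same holds for braided monoidal bicategories and functors, with the model $\mathbf{Br}(G)$ of §2.2.*

So a formal diagram may involve arbitrary cells of $G$ and the constraints of a weak functor. It commutes exactly when its two sides have congruent matrices and agree in $G$ on each strand.

A **linear law** is an equation $\alpha=\beta$ between parallel formal composites of constraint 2-cells whose source object has distinct letters. It is required to hold for all values of the letters. The symmetry axiom is an example.

**Theorem C.**

1. *Over the sylleptic axioms, any set of linear laws is equivalent to $m$-symmetry for exactly one $m\ge0$. This $m$ is the greatest common divisor of the entries of all the matrices $c(\alpha)-c(\beta)$.*
2. *The underlying braided structure of every $m$-symmetric monoidal bicategory admits a symmetric syllepsis if and only if $m$ is odd.*

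Finally, we confirm Gurski's suggestion. Here $\mathscr C_3$ is the little 3-cubes operad and $\Pi_2$ is the fundamental bigroupoid.

**Corollary D.** *The free sylleptic monoidal bicategory on one object is biequivalent, by a strict sylleptic monoidal functor, to $\Pi_2\big(\coprod_n\mathscr C_3(n)/\Sigma_n\big)$.*

The proofs of Theorems A–C use Gurski's theorem, Artin's combing of pure braids, and coherence for bicategories and pseudofunctors. They do not use the theorems of Gurski–Osorno or Stenzel. The main step is to lift Artin's combing from pure braids to 2-cells.

## 2. Free structures and the model

### 2.1 Conventions

We use the fully weak definitions of [G2], [G1] and [GO, §1.1]. The data of a sylleptic monoidal bicategory are of three kinds:

- the *operations* $\otimes$ and $I$, which are pseudofunctors of two and zero variables;
- the *structure transformations* $a,l,r,R$ and their adjoint inverses $a^\bullet,l^\bullet,r^\bullet,R^\bullet$;
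- the *structure modifications*: the units and counits of these adjoint equivalences, and $\pi,\mu,\lambda,\rho,R_{-|--},R_{--|-},v$.

A sylleptic monoidal functor adds an operation $F$, adjoint equivalences $\chi:Fx\otimes Fy\to F(x\otimes y)$ and $\iota:I\to FI$, and invertible modifications $\omega,\gamma,\delta,U$. It satisfies two monoidal axioms, two braided axioms, and the axiom for $v$ in [GO, §1.1]. A *strict* functor preserves all data exactly.

The *constraints* of a pseudofunctor $H$ are its compositor $\phi^H$ and its unit cell. The naturality cells of a transformation $\theta:t\to t'$ are written $\theta_u:t'(u)\theta_b\Rightarrow\theta_{b'}t(u)$.

*Expressions* over a set $X$ of letters are the well-formed terms built from the letters, the bicategory structure and the data above. Expressions over a bicategory $B$ use, in place of letters, the data of a pseudofunctor $J$ out of $B$.

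The objects and 1-cells of $\mathcal F_m(G)$ are expressions. Its 2-cells are expressions modulo the axioms, including $\tau^m=1$. Remark 9 treats the variant with $J$ strict. Similarly, $\mathcal D_m(G)$ is freely generated by the data of a sylleptic monoidal functor $F:\mathcal F_m(G)\to\mathcal D_m(G)$.

Let $[A,C]$ be the bicategory of pseudofunctors, pseudonatural transformations and modifications. If $C$ is $m$-symmetric, postcomposition with its data makes $[A,C]$ $m$-symmetric, because equations between modifications can be checked on components. Evaluation at an object of $A$ is strict. In the same way, a sylleptic monoidal functor $C\to D$ induces one $[A,C]\to[A,D]$.

### 2.2 The model

Let $\mathrm{Br}_n$ be the braid group, with generators $\sigma_i$ and pure subgroup $P_n$. The product $hg$ means first $g$, then $h$. Write $g(i)$ for the final position of strand $i$. Let $\operatorname{cr}(g)_{ij}$ be the signed number of crossings of strands $i$ and $j$, and let $E_{ij}$ denote a matrix unit.

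Define a 2-category $W$ with objects $n\ge0$ and with braids as 1-cells. There are no 2-cells $g\Rightarrow g'$ unless $g$ and $g'$ have the same permutation. In that case the 2-cells are the integer matrices $c$ with zero diagonal such that
$$2(c+c^{T})=\operatorname{cr}(g)-\operatorname{cr}(g').\tag{1}$$
Such matrices exist, since the right side has even entries. They form a torsor under the antisymmetric integer matrices.

Regard $c$ as a function on ordered pairs of strands. Both compositions add these functions. In coordinates, $d\cdot c=d+c$ and $(d*c)_{ij}=d_{g(i)g(j)}+c_{ij}$. Crossing numbers add in the same way, so (1) is preserved.

The tensor product is juxtaposition of braids and block sum of matrices. It is a strictly associative and unital 2-functor. Let $R_{p,q}$ be the positive block crossing, with $R^\bullet=R^{-1}$. It is 2-natural, because whiskering does not change the value on a pair of strands. So $W$ is braided, with all constraint 2-cells identities.

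Let $v_{p,q}$ have entry $1$ where $i\le p<j$, and $0$ elsewhere. This is a modification, since it is constant on blocks. When the braided constraint 2-cells are identities, the syllepsis axioms of [GO] read
$$\hat v_{p,q+r}=(1_q\otimes\hat v_{p,r})*(\hat v_{p,q}\otimes1_r),\qquad
\hat v_{p+q,r}=(\hat v_{p,r}\otimes1_q)*(1_p\otimes\hat v_{q,r}),\tag{2}$$
where $\hat v_{p,q}=R_{q,p}^{-1}*v_{p,q}$. They hold in $W$, because the two sides are indicator functions of the same set of pairs.

Let $W_m$ be the quotient identifying parallel 2-cells that are congruent modulo $m$. The matrix of $\tau_{p,q}$ is $v_{p,q}-v_{p,q}^T$, so $W_m$ is $m$-symmetric.

For a bicategory $B$, define the wreath product $W_m(B)$ as follows.

- Objects are lists $(b_1,\dots,b_n)$ of objects of $B$.
- A 1-cell is a braid $g$ together with 1-cells $u_i:b_i\to b'_{g(i)}$.
- A 2-cell is a 2-cell of $W_m$ together with 2-cells $\xi_i:u_i\Rightarrow u_i'$.

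Composition is strand by strand, and tensor is concatenation. The structure cells are those of $W_m$, labelled by identity 1-cells and coherence isomorphisms of $B$. Each axiom holds in $W_m$, and holds on each strand by coherence for bicategories.

For a set $X$, define $W_m(X)$ by viewing $X$ as a discrete bicategory. Define $\mathbf{Br}(G)$ in the same way, allowing only identity 2-cells between the underlying braids.

The inclusion of one-element lists induces $\Phi$. By construction, $\Phi$ computes the syllepsis matrix modulo $m$. Regarding $\Phi$ as a weak sylleptic monoidal functor gives $\Psi$.

## 3. The sylleptic case

In this section $\mathcal F=\mathcal F_0(\{x\})$. Call a 2-cell *canonical* if it has an expression without $v^{\pm1}$. By Gurski's theorem, parallel 1-cells with the same braid are joined by exactly one canonical 2-cell. Between any two objects with $n$ letters, every braid in $\mathrm{Br}_n$ is realized by a 1-cell.

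### 3.1 Removing the canonical cells

**Lemma 1.** *There is a 2-category $\mathcal Q$ with the same objects and 1-cells as $W$, a strictly associative and unital tensor 2-functor, a 2-natural braiding $R$, and a syllepsis satisfying (2). There is a strict functor $\mathcal F\to\mathcal Q$ that sends canonical cells to identities and is bijective on the 2-cells between any two parallel 1-cells. The functor $\Phi$ factors through it.*

*Proof.* Let $\alpha:f\Rightarrow g:A\to D$ and $\alpha':f'\Rightarrow g':A'\to D'$. Write $\alpha\sim\alpha'$ if
$$\alpha'=k_2\cdot((q*\alpha)*p)\cdot k_1,$$
where $k_1,k_2$ are canonical and $p:A'\to A$, $q:D\to D'$ have trivial braids.

Fix $\alpha$ and parallel 1-cells $f',g'$ with the same braids as $f,g$. We claim:

(†) There is exactly one $\alpha':f'\Rightarrow g'$ with $\alpha\sim\alpha'$.

Once $p$ and $q$ are chosen, $k_1$ and $k_2$ exist and are unique. Other choices of $p,q$ are canonically isomorphic to these, so they give the same $\alpha'$ by the interchange law. This proves (†).

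The relation $\sim$ is reflexive and transitive by naturality of unitors and associators. For symmetry, suppose $\alpha\sim\alpha'$, and choose $\alpha''$ parallel to $\alpha$ with $\alpha'\sim\alpha''$. Then $\alpha\sim\alpha''$, so $\alpha''=\alpha$ by (†).

The relation respects the three ways of combining 2-cells.

- For vertical composition, use the same $p,q$ for both cells. The canonical cells in the middle cancel.
- For horizontal composition, the two middle whiskers compose to an endomorphism with trivial braid. It is canonically isomorphic to the identity.
- For tensor, use $p\otimes p'$ and $q\otimes q'$, and naturality of $\phi^\otimes$.

Let the 2-cells of $\mathcal Q$ be the equivalence classes. By (†), composable classes have composable representatives, and the quotient map has the stated bijectivity. Canonical cells become identities, so every axiom of $\mathcal F$ holds in $\mathcal Q$ with its canonical cells deleted.

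In particular, naturality of associators and unitors makes $\mathcal Q$ a 2-category, and naturality of $\phi^\otimes$ makes $\otimes$ a 2-functor. The naturality cells of $a,l,r,R$ are natural in 2-cells. Hence $\otimes$ is strictly associative and unital, and $R$ is 2-natural.

The modification axiom for $v$, applied to 1-cells with trivial braid, shows that the class of $v_{A,D}$ depends only on the numbers of letters in $A$ and $D$. The syllepsis axioms become (2). Finally, $\Phi$ is constant on classes. ∎

### 3.2 The group of 2-cells

We use the standard passage from 2-groupoids to crossed modules [BS]. All cells of $\mathcal Q$ are strictly invertible. So the 2-cells at the object $n$ form a group $T_n$ under $*$, which we write as juxtaposition. It contains $\mathrm{Br}_n$ as the identity 2-cells.

Let $M\trianglelefteq T_n$ consist of the cells with target $1$, so that $T_n=M\rtimes\mathrm{Br}_n$. Taking sources gives a homomorphism $\partial:M\to P_n$. Write ${}^g\alpha=g\alpha g^{-1}$, and put
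$$v_i=1_{i-1}\otimes v_{1,1}\otimes1_{n-i-1}\in M,\qquad\partial v_i=\sigma_i^2.$$

**Lemma 2.** *The group $M$ is generated by the $\mathrm{Br}_n$-conjugates of the $v_i$. Moreover,*
$${}^{\sigma_j}v_i=v_i\quad(|i-j|\ge2),\tag{3}$$
$${}^{\sigma_i\sigma_{i+1}}v_i=v_{i+1},\qquad{}^{\sigma_{i+1}\sigma_i}v_{i+1}=v_i,\tag{4}$$
$${}^{\partial\alpha}\beta=\alpha\beta\alpha^{-1}\quad(\alpha,\beta\in M).\tag{5}$$

*Proof.* Let $T'_n\le T_n$ be generated by $\mathrm{Br}_n$ and the $v_i$. For $\alpha:f\Rightarrow g$ and $\beta:g\Rightarrow h$, interchange gives $\beta\cdot\alpha=\beta g^{-1}\alpha$. Hence $T_n'$ is closed under vertical composites and vertical inverses. The family $(T'_n)$ is closed under tensor, since $\alpha\otimes\beta=(\alpha\otimes1)(1\otimes\beta)$.

By (2), $\hat v_{p,0}$ and $\hat v_{0,p}$ are idempotent elements of $T_p$, hence trivial. Induction using (2) then puts every $v_{p,q}$ in $T'_{p+q}$. So $T'_n$ contains the class of every expression, and $T'_n=T_n$. The first claim follows.

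Relation (3) holds because $\otimes$ is a 2-functor. Relations (4) are the 2-naturality of $R_{2,1}=\sigma_1\sigma_2$ and $R_{1,2}=\sigma_2\sigma_1$ with respect to $v_{1,1}$.

For (5), the cell $\xi=(\partial\alpha)^{-1}\alpha$ has source $1$, and $\beta$ has target $1$. Interchange gives $\xi\beta=\xi\cdot\beta=\beta\xi$, which is (5). ∎

For $n\le1$ the group $M$ is trivial, so assume $n\ge2$. We use Artin's combing theorem in the following form [KT, §1.3]. For $i<j$ let $A_{ij}={}^{\sigma_{j-1}\cdots\sigma_{i+1}}(\sigma_i^2)$. The elements $A_{1j},\dots,A_{j-1,j}$ freely generate a subgroup $U_j$. Every pure braid is uniquely a product $u_nu_{n-1}\cdots u_2$ with $u_j\in U_j$.

**Lemma 3.** *There is a subgroup $V\le M$ that $\partial$ maps isomorphically onto $P_n$. With $K=\ker\partial$, we have $M=V\times K$, and $K$ is abelian.*

*Proof.* Put $a_{ij}={}^{\sigma_{j-1}\cdots\sigma_{i+1}}v_i$ and $V_j=\langle a_{1j},\dots,a_{j-1,j}\rangle$. Since $\partial$ sends these generators to a free basis of $U_j$, it maps $V_j$ isomorphically onto $U_j$.

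We claim that, for $k\le j-2$,
$${}^{\sigma_k}a_{ij}=\begin{cases}
a_{ij}&\text{if }i\ne k,k+1,\\
a_{k+1,j}&\text{if }i=k,\\
a_{k+1,j}^{-1}\,a_{kj}\,a_{k+1,j}&\text{if }i=k+1.
\end{cases}\tag{6}$$
If $i\ge k+2$, then $\sigma_k$ commutes with every factor of $a_{ij}$. If $i<k$, then
$$\sigma_k(\sigma_{j-1}\cdots\sigma_{i+1})=(\sigma_{j-1}\cdots\sigma_{i+1})\sigma_{k+1},$$
and $\sigma_{k+1}$ fixes $v_i$ by (3).

For the other two cases, let $w=\sigma_{j-1}\cdots\sigma_{k+2}$, which commutes with $\sigma_k$. Then $a_{kj}={}^{w\sigma_{k+1}}v_k$ and $a_{k+1,j}={}^wv_{k+1}$. The case $i=k$ is the first relation in (4), conjugated by $w$. The second relation in (4), followed by (5), gives
$${}^{\sigma_k}v_{k+1}={}^{\sigma_{k+1}^{-1}}v_k={}^{\sigma_{k+1}^{-2}}\big({}^{\sigma_{k+1}}v_k\big)=v_{k+1}^{-1}\big({}^{\sigma_{k+1}}v_k\big)v_{k+1}.$$
Conjugating by $w$ gives the case $i=k+1$.

By (6), $\langle\sigma_1,\dots,\sigma_{j-2}\rangle$ normalizes $V_j$. This group contains $\partial V_k$ for $k<j$, so by (5) $V_k$ normalizes $V_j$. Therefore $V=V_nV_{n-1}\cdots V_2$ is a subgroup. By the combing theorem, $\partial:V\to P_n$ is bijective.

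Finally, $K$ is central in $M$ by (5), so $M=V\times K$. ∎

**Lemma 4.** *The syllepsis matrix maps $K$ isomorphically onto the group of antisymmetric integer matrices.*

*Proof.* The map $c$ is a homomorphism on $M$, because the braids involved are pure. It satisfies $c({}^gv_1)=E_{g(1)g(2)}$.

By Lemma 2, the abelianization $M^{\mathrm{ab}}$ is generated by the classes of the ${}^gv_1$. The group $P_n=\partial M$ acts trivially on $M^{\mathrm{ab}}$ by (5), and $\sigma_3,\dots,\sigma_{n-1}$ fix $v_1$ by (3). So the class of ${}^gv_1$ depends only on the ordered pair $(g(1),g(2))$.

Thus $M^{\mathrm{ab}}$ has $n(n-1)$ generators with linearly independent images under $c$. Hence $c$ is injective on $M^{\mathrm{ab}}$. By Lemma 3, $M^{\mathrm{ab}}=V^{\mathrm{ab}}\times K$, so $c$ is injective on $K$.

By (1), $c(K)$ consists of antisymmetric matrices. The element $v_1({}^{\sigma_1}v_1)^{-1}$ lies in $K$ and has matrix $E_{12}-E_{21}$. Its conjugates give every $E_{ij}-E_{ji}$. ∎

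**Proposition 5.** *For every set $X$, the functor $\Phi:\mathcal F_0(X)\to W_0(X)$ is a biequivalence.*

*Proof.* It is surjective on objects and locally surjective on 1-cells. It remains to show that it is bijective on the 2-cells between given parallel 1-cells.

First let $X=\{x\}$. By Lemma 1 we may work in $\mathcal Q$. If $f$ and $g$ have different permutations, there are no 2-cells $f\Rightarrow g$ in $W$, and hence none in $\mathcal Q$.

Otherwise, the 2-cells $f\Rightarrow g$ in $\mathcal Q$ are the $g\alpha$ with $\alpha\in M$ and $\partial\alpha=g^{-1}f$. By Lemma 3 they form a $K$-torsor. Lemma 4 shows that $c$ maps them bijectively onto the solutions of (1).

An expression over a general set $X$ is an expression over $\{x\}$ with its strands labelled by elements of $X$. The same is true of instances of axioms, because each variable occurs exactly once in each object of an axiom's diagram. So forgetting labels is bijective on the 2-cells between given parallel 1-cells. This also holds for $W_0(X)\to W$, and the general case follows. ∎

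## 4. Proofs of Theorems A and C and Corollary D

Let $f:A\to D$ be a 1-cell of $\mathcal F_0(X)$, where $A$ has letters $x_1,\dots,x_n$. For $i<j$, choose $p:A\to(x_i\otimes x_j)\otimes A'$ taking strands $i,j$ to the first two positions. Choose $q$ so that $q(R\otimes1)p$ is parallel to $f$ and has the same braid. Let $k:f\Rightarrow q(R\otimes1)p$ be a 2-cell not involving $v$. Define
$$t_{ij}=k^{-1}\cdot\big(q*(\tau_{x_i,x_j}\otimes1)*p\big)\cdot k\in\operatorname{Aut}(f).$$
When $n=2$ we omit the factor $A'$.

The matrix of $t_{ij}$ is $E_{ij}-E_{ji}$. By Proposition 5, the $t_{ij}$ form a basis of the free abelian group $\operatorname{Aut}(f)$. For all $\alpha,\beta:f\Rightarrow g$ we therefore have
$$\alpha=\beta\cdot\prod_{i<j}t_{ij}^{\,d_{ij}},\qquad d=c(\alpha)-c(\beta).\tag{7}$$

**Proof of Theorem A.** The bicategory $\mathcal F_m(X)$ is a quotient of $\mathcal F_0(X)$ with the same objects and 1-cells. In it $t_{ij}^m=1$. By (7), parallel 2-cells with congruent matrices are equal, so $\Phi:\mathcal F_m(X)\to W_m(X)$ is locally faithful.

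The required surjectivity in each dimension follows from Proposition 5. Hence $\Phi$ is a biequivalence, and the three assertions can be read off in $W_m(X)$. ∎

**Proof of Theorem C.** (1) Let $m$ be the stated greatest common divisor. By (7), $m$-symmetry implies all the given laws.

Conversely, suppose that $C$ satisfies a linear law $\alpha=\beta$, and put $d=c(\alpha)-c(\beta)$. Substitute $I$ for every letter except $x_i$ and $x_j$. This deletes the other strands and the corresponding rows and columns of $d$. By (7), the resulting law says that
$$k^{-1}\cdot(q*\tau_{x_i,x_j}^{\,d_{ij}}*p)\cdot k=1.$$
Since $p$ and $q$ are equivalences, $\tau_{y,z}^{\,d_{ij}}=1$ for all objects $y,z$ of $C$. This holds for every entry of every law, so $C$ is $m$-symmetric.

For uniqueness, note that $W_m$ is $m'$-symmetric exactly when $m$ divides $m'$.

(2) Let $m$ be odd, and choose an integer $s$ with $2s\equiv1\pmod m$. Put
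$$v'_{x,y}=v_{x,y}\cdot(R_{y,x}*\tau_{x,y}^{-s}).$$
This is an invertible modification. On blocks of sizes $p,q$ its matrix is $(1-s)v_{p,q}+s\,v_{p,q}^T$.

The two sides of each syllepsis axiom for $v'$ have equal matrices. For the symmetry axiom, the two matrices differ by $(1-2s)(E_{12}-E_{21})$. By Theorem A, $v'$ is a symmetric syllepsis.

Now let $m$ be even. Every 2-cell $\sigma_1^2\Rightarrow1$ at the object $2$ of $W_m$ has matrix $(1-s)E_{12}+sE_{21}$ for some $s$. Symmetry would require $1-2s\equiv0\pmod m$, which is impossible. ∎

**Proof of Corollary D.** Let $Y=\coprod_n\mathscr C_3(n)/\Sigma_n$. By [GO, Theorem 2.8(a)], $\Pi_2Y$ is sylleptic. Its tensor places configurations side by side, and $R$ is a planar half-turn. The syllepsis contracts the full turn by raising the first factor above the second. Let $\Theta:\mathcal F_0(\{x\})\to\Pi_2Y$ be the strict functor sending $x$ to a single cube.

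The $n$th summand of $Y$ is connected, with fundamental group $\Sigma_n$. Its universal cover is homotopy equivalent to the ordered configuration space of $\mathbb R^3$. The degrees of the maps $(z_i-z_j)/|z_i-z_j|$, for $i<j$, identify its $\pi_2$ with $\mathbb Z^{n(n-1)/2}$ [FH]. By Theorem A, $\Theta$ is bijective on $\pi_0$ and $\pi_1$.

Compute degrees as normalized signed areas on $S^2$. These are additive under composition and unchanged by whiskering. In $R*v_{x,y}$ and $v_{y,x}*R$, the direction between the two points goes round the equator in the same sense, but it is contracted over opposite hemispheres. So $\Theta\tau$ has degree $\pm1$.

In $\Theta(\tau\otimes1)$, the remaining points are stationary and are separated from these two by a plane. All other degrees therefore vanish. Thus $\Theta$ sends the basis $(t_{ij})$ to a basis of $\pi_2$. A functor of bigroupoids that is bijective on $\pi_0,\pi_1,\pi_2$ is a biequivalence. ∎

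## 5. Weak functors

Expressing coherence through a universal weak functor goes back to Joyal and Street [JS]. See [GJ] for a general treatment of the one-dimensional case.

**Proposition 6.** *For every set $X$, the functor $\Psi:\mathcal D_m(X)\to W_m(X)$ is a biequivalence.*

*Proof.* Write $\mathcal C=\mathcal F_m(X)$ and $\mathcal D=\mathcal D_m(X)$. Both are bigroupoids. Let $S:\mathcal C\to\mathcal D$ be the strict functor with $Sx=Fx$ for $x\in X$. Then $\Psi S=\Phi$.

Let $\mathbf 2$ be the category $0\to1$. Let $\mathcal E$ be the pullback of $\mathrm{ev}_0:[\mathbf2,\mathcal D]\to\mathcal D$ along $S$. It is $m$-symmetric, and $P=\mathrm{ev}_1:\mathcal E\to\mathcal D$ is strict. Omitting from the notation the data attached to identities of $\mathbf 2$, its cells are as follows.

- An object is a triple $(A,D,e:SA\to D)$.
- A 1-cell is a triple $(f_0,f,e_f:fe\Rightarrow e'Sf_0)$, with $f_0$ in $\mathcal C$ and $f$ in $\mathcal D$.
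- A 2-cell is a pair $(\alpha_0,\alpha)$ such that
$$e_g\cdot(\alpha*e)=(e'*S\alpha_0)\cdot e_f.\tag{8}$$

Taking mates shows that $\mathcal E$ is a bigroupoid.

We will choose lifts $\tilde D,\tilde f$ along $P$ of all objects and 1-cells of $\mathcal D$. Call $\alpha:f\Rightarrow g$ *good* if it lifts to a 2-cell $\tilde f\Rightarrow\tilde g$. The aim is to make every 2-cell good.

We choose lifts of generators only, and extend using the structure of $\mathcal E$. Then the structural 2-cells of $\mathcal D$ itself are good, and good cells are closed under both compositions, tensor and inverses. We need two further facts.

**(L)** *Let $\alpha:qhp\Rightarrow g$, where $p,q,g$ have been lifted and the generator $h$ has not. Then $\tilde h$ can be chosen to make $\alpha$ good.*

Since $\tilde p,\tilde q$ are equivalences, there is a 2-cell $\beta:\tilde qk\tilde p\Rightarrow\tilde g$ for some 1-cell $k$. Write $(P\beta)^{-1}\cdot\alpha=q*\xi*p$, with $\xi:h\Rightarrow Pk$. Pasting $\xi$ onto the square of $k$ gives lifts $\tilde h$ and $\tilde\xi:\tilde h\Rightarrow k$. Then $\beta\cdot(\tilde q*\tilde\xi*\tilde p)$ lifts $\alpha$.

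**(C)** *If all faces but one in an equation of pasting diagrams are good, then so is the remaining face.*

Indeed, some whiskering of that face is good. Whiskering is bijective on 2-cells in both $\mathcal E$ and $\mathcal D$, so the face itself is good.

*Step 1: choosing lifts.* Lift $Fx$ to $(x,Fx,1)$. If $\widetilde{FA}\otimes\widetilde{FA'}$ has arrow $e$, lift $F(A\otimes A')$ using the arrow $\chi e$. Lift $\chi$ using an identity in $\mathcal C$ and a unitor. Treat $FI$ and $\iota$ in the same way. Use (L) to lift $\chi^\bullet$ and $\iota^\bullet$ so that their counits are good.

Now lift $Ff$ by induction on the expression $f$, starting with all identities. In each case apply (L) to the cell shown below, or to its inverse.

| 1-cell to be lifted | 2-cell made good |
|---|---|
| $F1$, $F(gf)$ | the constraints of $F$ |
| $F$ of an operation $\otimes$ or $I$ applied to 1-cells | the naturality cell of $\chi$ or $\iota$ |
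| $Fa,\ Fl,\ Fr^\bullet,\ FR$ | $\omega,\ \gamma,\ \delta,\ U$ |
| $F$ of the other half of each adjoint equivalence $\zeta\dashv\zeta^\bullet$ | $F\varepsilon\cdot\phi^F:F\zeta\,F\zeta^\bullet\Rightarrow F1$ |

In each case the new 1-cell occurs once in the boundary, as a factor of a composite, and the rest of the boundary has already been lifted.

*Step 2: every 2-cell is good.* The units of $\chi$ and $\iota$ are good by (C) and a triangle identity. The naturality cells of $\chi^\bullet$ and $\iota^\bullet$ are good by (C) and the modification axioms for the counits. The only remaining generators are the cells $F\alpha$.

Let $N$ be the set of 2-cells $\alpha$ of $\mathcal C$ for which $F\alpha$ is good. We show that $N$ contains every 2-cell, using (C) repeatedly.

1. By the pseudofunctor axioms, $N$ contains identities, associators and unitors. It is closed under both compositions, inverses and cancellation of whiskers. So (C) also holds for membership in $N$.
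2. Naturality of $\chi_{f,g}$ in $f,g$ shows that $N$ is closed under tensor. The transformation axioms for $\chi$ and $\iota$ put the constraints of $\otimes$ and $I$ in $N$.
3. The counits lie in $N$ by the last row of the table. The units then do so by the triangle identities.
4. The modification axioms for $\omega,\gamma,\delta,U$ put the naturality cells of $a,l,r^\bullet,R$ in $N$. Those of their adjoints follow, because counits are modifications.
5. The five axioms for $F$ have, respectively, $F\pi$, $F\mu$, $FR_{-|--}$, $FR_{--|-}$ and $Fv$ as a single face. All other faces are built from cells already shown to be good. So these five modifications lie in $N$.
6. One normalization axiom of a monoidal bicategory has $1\otimes\lambda$ as a single face, and the other has $\rho\otimes1$. The remaining faces use only $\pi$, $\mu$ and the cells in items 1–4. So $1\otimes\lambda$ and $\rho\otimes1$ lie in $N$. Take the extra object to be $I$. Naturality of $l$ and $r$ then gives $\lambda,\rho\in N$.

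These cells generate all 2-cells of $\mathcal C$.

*Step 3: conclusion.* Let $f,g$ be parallel in $\mathcal D$, with their chosen lifts. Since $e$ is an equivalence, (8) determines $\alpha$ from $\alpha_0$. This gives maps
$$\mathcal C(f_0,g_0)\longrightarrow\mathcal D(f,g)\xrightarrow{\ \Psi\ }W_m(X)(\Psi f,\Psi g).$$
The first is surjective by Step 2. Applying $\Psi$ to (8) shows that the composite is $\Phi$ followed by a bijection. It is therefore bijective by §4. Hence both maps are bijective.

Finally, $\Psi$ is surjective on objects, and the 1-cells $e'\,Sf_0\,e^\bullet$ realize all braids between given objects. ∎

## 6. Arbitrary generating bicategories

We separate each expression into a part coming from the structure and a part coming from $B$. This is a two-dimensional version of the wreath product descriptions of Kelly [K] and Joyal–Street [JS]. We treat $\mathcal F_m(B)$ and $\mathcal D_m(B)$ together, counting $F$ as an operation. Write $C$ for whichever of the two contains the expression under discussion.

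Let $e$ be an expression with strands named $1,\dots,n$. Its **content** $\underline e$ is the cell of $B^n$ given by the strand labels of its image in $W_m(B)$.

Its **shape** $\bar e$ is an expression over the set $\{x_1,\dots,x_n\}$. On strand $i$, replace each $Jb$ by $x_i$, each $Ju$ by $1_{x_i}$, and each $J\xi$ by an identity. Replace the compositor of $J$ by a unitor, and its unit cell by an identity.

Interpret shapes in $[B^n,C]$ by sending $x_i$ to $J\circ\mathrm{pr}_i$. Recall the evaluation pseudofunctor $[B^n,C]\times B^n\to C$. For $\theta:t\to t'$, $u:b\to b'$, and 2-cells $\Gamma,\xi$, it is given by
$$\theta[u]=\theta_{b'}\,t(u),\qquad\Gamma[\xi]=\Gamma_{b'}*t(\xi).$$
Its compositor $\phi^{\mathrm{ev}}:\theta'[u']\,\theta[u]\Rightarrow(\theta'\theta)[u'u]$ consists of $\theta_{u'}$ followed by $\phi^t$.

Put $\langle e\rangle=\bar e[\underline e]$. This is unchanged by renaming strands or adding unused coordinates to $B^n$. So subexpressions can be interpreted using the same $B^n$.

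For each 1-cell expression $f$, define an invertible 2-cell $\kappa_f:f\Rightarrow\langle f\rangle$ recursively.

- For $f=Ju$, take the unitor $Ju\Rightarrow1\circ Ju$.
- For an identity or a component of a structure transformation, take $f\cong f\circ1\Rightarrow f\circ t(1)$.
- For composites, and for an operation $H$ applied to a tuple $f$, put
$$\kappa_{gf}=\phi^{\mathrm{ev}}\cdot(\kappa_g*\kappa_f),\qquad\kappa_{H(f)}=(\phi^H)^{-1}\cdot H(\kappa_f).\tag{9}$$

The second formula then also holds when $H$ is a composite of operations.

**Lemma 7.** *For every 2-cell expression $\alpha:f\Rightarrow g$, we have $\kappa_g\cdot\alpha=\langle\alpha\rangle\cdot\kappa_f$.*

*Proof.* The equation is preserved by vertical composition and inverses. It is preserved by horizontal composition and by operations, by naturality of $\phi^{\mathrm{ev}}$ and $\phi^H$. It remains to check generators.

(i) For associators and unitors, the equation follows from (9) and the pseudofunctor axioms for evaluation.

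(ii) For $J\xi$ and the constraints of $J$, it follows from naturality and coherence of unitors. Here we use that the naturality cells of an identity transformation are made of unitors.

(iii) Let $\alpha$ be a component of a structure modification, or the unit cell of an operation. Then $f$ and $g$ contain no $Ju$, so their contents are composites of identities.

For such an $f$, the cell $\kappa_f$ is $f\cong f\circ t(1)\cong f\circ t(\underline f)$, where the second map comes from the coherence isomorphism $1\cong\underline f$. This follows by induction from (9) and the unit axioms for transformations and pseudofunctors. Also $\langle\alpha\rangle=\alpha*t(\underline\alpha)$, with $\underline\alpha$ a coherence isomorphism. The equation follows by interchange.

The last two cases concern pseudofunctors $B^n\to C^k\to C$, with the evident change of domain when $F$ is involved. We regard $C^k$ as a single bicategory. Coherence for bicategories and pseudofunctors then lets us suppress associators, unitors and the constraints of these pseudofunctors. Write $\theta=\bar f:t\to t'$ and $u=\underline f:b\to b'$ for the shape and content of a tuple $f$.

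(iv) Let $\alpha=\phi^H:H(g)H(f)\Rightarrow H(gf)$, and put $u'=\underline g$. By (9), each side is $H(\kappa_g)*H(\kappa_f)$ followed by one whiskered naturality cell. On the left this cell is $H(\theta_{u'})$, and on the right it is $(H\theta)_{u'}$. These agree by the definition of $H\theta$.

(v) Let $\alpha=\zeta_f:K(f)\zeta\Rightarrow\zeta H(f)$, for a structure transformation $\zeta:H\to K$. The definitions give
$$\begin{aligned}
\kappa_{K(f)\zeta}&=(K\theta_{b'}*\zeta_{t(u)})\cdot(K(\kappa_f)*\zeta),\\
\langle\zeta_f\rangle&=\zeta_{\theta_{b'}}*Ht(u),\\
\kappa_{\zeta H(f)}&=\zeta*H(\kappa_f).
\end{aligned}$$
By the composition axiom for $\zeta$,
$$\langle\zeta_f\rangle\cdot\kappa_{K(f)\zeta}=\zeta_{\theta[u]}\cdot(K(\kappa_f)*\zeta).$$
By naturality of $\zeta_f$ in $f$, this equals $(\zeta*H(\kappa_f))\cdot\zeta_f$, as required. ∎

**Proposition 8.** *For every bicategory $B$, the functors $\Phi$ and $\Psi$ are biequivalences.*

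*Proof.* *Local faithfulness.* Let $\alpha,\beta:f\Rightarrow g$ be expressions with the same image in $W_m(B)$. Their contents are equal. Their shapes are parallel and have congruent matrices, so the shapes are equal by Theorem A or Proposition 6. Thus $\langle\alpha\rangle=\langle\beta\rangle$, and Lemma 7 gives $\alpha=\beta$.

*Local fullness.* Let $(c,\xi)$ be a 2-cell between the images of parallel 1-cells $f,g$. Their permutations agree, so $\bar f$ and $\bar g$ are parallel. By the case of sets, there is $\Gamma:\bar f\Rightarrow\bar g$ with matrix $c$.

For any $\xi':\underline f\Rightarrow\underline g$, the cell $\kappa_g^{-1}\cdot\Gamma[\xi']\cdot\kappa_f$ has matrix $c$. Its content is obtained from $\xi'$ by whiskering with identities and composing with fixed isomorphisms. This process is bijective, so some $\xi'$ gives content $\xi$.

*Objects and 1-cells.* Both functors are surjective on objects. Between two given objects, a 1-cell $(g,u)$ of the model is isomorphic to the image of $\theta[u]$, where $\theta$ is a shape with braid $g$. ∎

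This proves Theorem B for all $m$. For the braided statement, start from Gurski's theorem, extended to sets by the labelling argument in Proposition 5. Then repeat §§5–6 with $v$ omitted. ∎

**Remark 9.** In [GO] the inclusion $J$ is required to be strict. Let $\mathcal F^s_m(B)$ be the resulting free object. The strict functor $\mathcal F_m(B)\to\mathcal F_m^s(B)$ is bijective on objects and surjective on 1-cells.

Two 1-cell expressions with the same image differ by replacements $Ju'\,Ju\leftrightarrow J(u'u)$ and $1\leftrightarrow J1$. They are therefore joined by an isomorphism that maps to an identity. Induction on 2-cell expressions now shows that the functor is locally full. It is locally faithful because $\Phi$ factors through it.

Hence $\mathcal F^s_m(B)\to W_m(B)$ is also a biequivalence. Taking $m=1$ and $B$ free on a graph proves [GO, Theorem 1.10].
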